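# Solutions of the Schrödinger equation for dipole-dipole plus van der Waals interaction without an angular-momentum cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Qi and Zhang [arXiv:2207.09377] solved the Schrödinger equation for the potential $C_d(1-3\cos^2\theta)/r^3-C_6/r^6$ after projecting it onto finitely many partial waves. We solve the unprojected equation. Our solutions are series of Tricomi functions that converge for every $r>0$, with coefficients given by a finite recursion. We obtain their behaviors for $r\to0$ and $r\to\infty$, and prove that they are complete at every energy, including zero. We also prove that a cutoff at angular momentum $L$ changes each fixed reflection or transmission amplitude by at most $C^LL^{-3L/2}$, with $C$ independent of $L$. The large-distance solutions extend to general multipole potentials.

***1. Introduction.*** Collisions of ultracold polar molecules in a weak static electric field are commonly modeled [1,2] by the potential

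$$V(\mathbf r)=\frac{C_d(1-3\cos^2\theta)}{r^3}-\frac{C_6}{r^6},\qquad C_6>0,\tag{1}$$

where $\theta$ is the angle between the field and the relative position $\mathbf r$. In quantum defect theory (QDT) the short-range physics enters as a boundary condition for $r\to0$. One therefore needs the solutions of

$$\Big[-\frac{\hbar^2\nabla^2}{2\mu}+V(\mathbf r)\Big]\Psi=\epsilon\Psi\qquad(r>0)\tag{2}$$

and the relation between their behaviors at small and large $r$. Here $\mu$ is the reduced mass.

Gao solved the case $C_d=0$ [3], and his method has been extended to other isotropic potentials [4]. He also formulated a QDT for anisotropic potentials with finitely many channels [5]. The closest work to ours is that of Du, Qi and Zhang [1], who found Bessel-series solutions of Eq. (2) projected onto $l\le l_{\rm cut}$, for $\epsilon\ne0$. Their solutions depend on the roots of a determinant built from matrix continued fractions. Their linear independence was checked numerically but not proved, and the limit $l_{\rm cut}\to\infty$ was not treated.

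In this work we obtain three results for Eq. (2) itself:

1. Explicit convergent series solutions with all partial waves retained. No roots or continued fractions are needed.
2. An expansion of every solution in these series, at any energy and with no growth assumption.
3. The exact QDT scattering matrix as a limit of cutoff matrices, with a factorially small error bound. This bound also applies to amplitudes computed from Ref. [1].

We use several known ideas. These are the Laplace representation of Jost solutions [6], conformal mapping of a Borel transform [7], and expansions in confluent hypergeometric functions [8]. For the error bound we use exterior complex scaling, Agmon weights and a Kohn-type identity [9]. Treating the origin as a second set of channels goes back to Refs. [10], and unitary scattering matrices between several ends are familiar in geometric scattering theory [11]. To our knowledge, the three results above are new. They rest on estimates that are uniform in the number of partial waves.

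We state the results first and prove them in the supplementary material (SM).

***2. The radial Schrödinger equation.*** Fix $L_z=m\hbar$ and the parity, and write $\Psi=r^{-1}\sum_lu_l(r)Y_l^m$. The sum runs over $l=l_0+2j$ with $j=0,1,2,\dots$, where $l_0$ is the lowest allowed value. We use $\beta_6=(2\mu C_6/\hbar^2)^{1/4}$ as the unit of length and put $k^2=2\mu\epsilon/\hbar^2$. The infinite vector $\mathbf u=(u_l)$ satisfies

$$\mathbf u''=\Big[\frac{\mathbb L}{r^2}+\frac{\mathbb D}{r^3}-\frac1{r^6}-k^2\Big]\mathbf u .\tag{3}$$

Here $\mathbb L={\rm diag}\,l(l+1)$, and $\mathbb D$ is the matrix of $(2\mu C_d/\hbar^2)(1-3\cos^2\theta)$. It is real, symmetric, bounded and tridiagonal in $j$.

A *solution* means the radial vector of any $C^2$ solution of Eq. (2) on $r>0$ in this sector. The Wronskian $W[\mathbf u,\mathbf v]=\mathbf u^T\mathbf v'-\mathbf u'^T\mathbf v$ of two solutions is independent of $r$. We write $\mathbf e_l$ for the unit vector of channel $l$, and $\|\mathbf u\|_M=\sum_lM^l|u_l|$ for $M\ge1$. A superscript $L$ refers to the problem projected onto $l\le L$, with $L-l_0$ even.

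***3. Solutions of Eq. (3).*** We construct an inner family $\mathbf G_l^\sigma$ and an outer family $\mathbf F_l^\sigma$, where $\sigma=\pm$.

***3.1. The variable $x$.*** Put $\gamma=e^{-i\sigma\pi/2}$ and make one of the following substitutions.

| | $\mathbf u$ | $x$ | $A_l$ | nonzero $\mathbb U_\lambda$ |
|---|---|---|---|---|
| inner | $r^{3/2}e^{-x/2}\mathbf y$ | $\gamma/r^2$ | $(2l+1)/4$ | $\mathbb U_{3/2}=\gamma^{-1/2}\mathbb D/4,\ \ \mathbb U_3=-\gamma k^2/4$ |
| outer | $k^{-1/2}e^{-x/2}\mathbf y$ | $2\gamma kr$ | $(2l+1)/2$ | $\mathbb U_3=2\gamma k\mathbb D,\ \ \mathbb U_6=-16k^4$ |

With $\mathbb A={\rm diag}\,A_l$, both turn Eq. (3) into

$$\mathbf y_{xx}-\mathbf y_x=\Big[\frac{\mathbb A^2-1/4}{x^2}+\sum_\lambda\frac{\mathbb U_\lambda}{x^\lambda}\Big]\mathbf y .\tag{4}$$

***3.2. The series.*** For $\alpha=0,\frac12,1,\dots$ define $\mathbf a_\alpha$ by $\mathbf a_0=\mathbf e_l$ and

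$$\alpha\,\mathbf a_\alpha=\big[\mathbb A^2-(\alpha-\tfrac12)^2\big]\mathbf a_{\alpha-1}+\sum_\lambda\mathbb U_\lambda\mathbf a_{\alpha+1-\lambda},\tag{5}$$

where $\mathbf a_\alpha=0$ for $\alpha<0$. Then set

$$\mathbf y(x)=\sum_\alpha\mathbf b_\alpha\,U(\alpha,0,x),\qquad \mathbf b_\alpha=\sum_{i=0}^{\lfloor\alpha\rfloor}\frac{(\alpha-i)_i\,(\alpha-i+1)_i}{i!}\,\mathbf a_{\alpha-i}.\tag{6}$$

Here $U$ is Tricomi's function and $(z)_i$ is the rising factorial. Each $\mathbf b_\alpha$ has finitely many nonzero components, so it is obtained exactly in finitely many operations. The inner and outer substitutions define $\mathbf G_l^\sigma$ and $\mathbf F_l^\sigma$, respectively.

**Result 1.** *The series (6) converges absolutely in every norm $\|\cdot\|_M$, locally uniformly in $r>0$, and gives a solution of Eq. (3). The terms with $\alpha>n$ contribute $O(e^{-c\sqrt n})$ for some $c>0$. This holds for $\mathbf G^\pm_l$ at every complex energy, for $\mathbf F^\pm_l$ at $\epsilon>0$, and for $\mathbf F_l^+$ at $\epsilon<0$ with $k=i|k|$.*

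The same formulas solve the projected problem when $\mathbb D$ is truncated.

***4. Asymptotic behaviors.*** For $|x|\to\infty$, $\mathbf y$ has the differentiable asymptotic expansion $\sum_\alpha\mathbf a_\alpha x^{-\alpha}$ in every norm $\|\cdot\|_M$. In particular,

$$\mathbf G_l^\pm=r^{3/2}e^{\pm i/(2r^2)}\Big[\mathbf e_l\pm\frac{ir}2\mathbb D\mathbf e_l+O(r^2)\Big]\qquad(r\to0),\tag{7}$$

$$\mathbf F_l^\pm=k^{-1/2}e^{\pm ikr}\big[\mathbf e_l+O(1/r)\big]\qquad(r\to\infty).\tag{8}$$

For $\epsilon>0$, the solutions with $\sigma=+$ carry flux toward their own end, $r=0$ or $r=\infty$, and we call them outgoing. For $\epsilon<0$, $\mathbf F_l^+$ decays. Equations (7) and (8) give

$$W[\mathbf G_l^-,\mathbf G_{l'}^+]=-2i\delta_{ll'},\qquad W[\mathbf F_l^-,\mathbf F_{l'}^+]=2i\delta_{ll'}.\tag{9}$$

Within each family, Wronskians with equal $\sigma$ vanish.

***5. Other solutions.*** The inner family generates all solutions.

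**Result 2.** *Let $\mathbf u$ be any solution at any complex energy, and put $g_l^\sigma=\frac{i\sigma}2W[\mathbf G_l^{-\sigma},\mathbf u]$. Then*

$$\mathbf u(r)=\sum_l\big[g_l^+\mathbf G_l^+(r)+g_l^-\mathbf G_l^-(r)\big],\tag{10}$$

*where every component converges absolutely for all $r>0$. Moreover, for each $l$,*

$$u_l(r)=r^{3/2}\big[g_l^+e^{i/(2r^2)}+g_l^-e^{-i/(2r^2)}+o(1)\big]\qquad(r\to0).\tag{11}$$

Thus every solution has partial-wave amplitudes at the origin and is determined by them. By Eq. (9), the $\mathbf G_l^\sigma$ are linearly independent. Taking $\mathbf u=\mathbf F_l^\sigma$ gives the small-$r$ behavior of the outer family in terms of Wronskians of the series (6), evaluated at any $r$.

***6. The scattering matrix and the cutoff error.*** Let $\epsilon>0$. A label $a$ denotes an end, inner or outer, together with an angular momentum $l_a$. Write $\mathbf J_a^\sigma$ for $\mathbf G^\sigma_{l_a}$ or $\mathbf F^\sigma_{l_a}$ accordingly. The amplitudes of a solution $\mathbf u$ are

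$$q_a^\sigma=\pm\frac{i\sigma}2W[\mathbf J_a^{-\sigma},\mathbf u],$$

with the upper sign at the inner end.

In the projected problem, $q^+=\mathcal S^Lq^-$ for a unitary symmetric matrix $\mathcal S^L$. Its blocks are the reflection and transmission amplitudes of QDT. For example, its outer-outer block is $-(Z^+)^{-1}Z^-$, where $Z^\pm_{l'l}=W[\mathbf G_{l'}^{+,L},\mathbf F_l^{\pm,L}]$. Up to conventional phases, this block is the $S$-matrix for complete absorption at short range.

**Result 3.** *The limit $\mathcal S=\lim_{L\to\infty}\mathcal S^L$ exists entrywise and is unitary and symmetric. For fixed $a,b$ there is a constant $C$ such that, for all large $L$,*

$$|\mathcal S_{ba}-\mathcal S_{ba}^L|\le C^L\,L^{-3L/2}.\tag{12}$$

*For each $a$ there is exactly one solution $\mathbf u_a$ with $q_b^-=\delta_{ba}$. At either end it has the expansion*

$$\mathbf u_a=\sum_{b\ \text{at that end}}\big(\delta_{ba}\mathbf J_b^-+\mathcal S_{ba}\mathbf J_b^+\big),\tag{13}$$

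*which converges in every norm $\|\cdot\|_M$ and whose leading asymptotics can be taken term by term. Every solution of Eq. (3) satisfies $q^+=\mathcal Sq^-$.*

***7. Application to other problems.*** The outer series also solves the unprojected equation for $V=\sum_{\lambda=2}^{\lambda_{\max}}V_\lambda(\theta,\varphi)/r^\lambda$, provided that each $V_\lambda$ contains only spherical harmonics of degree at most $\lambda-1$ (SM, Sec. D). This class includes charge-dipole, dipole-quadrupole and anisotropic van der Waals terms.

We do not construct an inner family when the most singular term is anisotropic, and we do not give the large-$r$ behavior at exactly $\epsilon=0$. We have not optimized the constant in Eq. (12) or shown that its exponent is sharp.

## Supplementary Material

Constants $C,c>0$ may change from line to line. They may depend on the sector, $C_d$ and $\epsilon$, but never on the cutoff.

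### A. Derivation of the solutions $\mathbf G_l^\sigma$ and $\mathbf F_l^\sigma$

For $|\arg x|<\pi$ we write

$$\mathbf y(x)=x\int_0^\infty e^{-x\tau}\mathbf f(\tau)\,d\tau\qquad\text{along }\arg\tau=-\tfrac12\arg x .\tag{S1}$$

The fractional integral $I^\nu\mathbf f(\tau)=\Gamma(\nu)^{-1}\int_0^\tau(\tau-\tau')^{\nu-1}\mathbf f(\tau')\,d\tau'$ corresponds to multiplication of $\mathbf y$ by $x^{-\nu}$. Also, $\mathbf y_{xx}-\mathbf y_x=\int e^{-x\tau}\tau(1+\tau)\mathbf f'\,d\tau$. Hence Eq. (4) holds if $\mathbf f$ grows subexponentially and

$$\tau(1+\tau)\mathbf f'=(\mathbb A^2-\tfrac14)I^1\mathbf f+\sum_\lambda\mathbb U_\lambda I^{\lambda-1}\mathbf f,\qquad\mathbf f(0)=\mathbf e_l .\tag{S2}$$

We solve Eq. (S2) for ${\rm Re}\,\tau>-\frac12$, among functions holomorphic in $\tau^{1/2}$.

#### One interaction step

Let $s=|\tau|$. In this half-plane, $|\tau(1+\tau)|\ge h(s)\equiv s\max(s,\frac12)$. Define

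$$\varrho=h^{-1/2}+h^{-2/3},\qquad\Theta(s)=\exp\int_0^s\varrho\,ds' .$$

Then $c(1+s)\le\Theta\le C(1+s)$. Since $\varrho$ decreases, $\Theta(s')\le\Theta(s)e^{-\varrho(s)(s-s')}$ for $s'\le s$. Therefore

$$I^\nu\Theta^\kappa\le(\kappa\varrho)^{-\nu}\Theta^\kappa .\tag{S3}$$

**Lemma.** *Let $\frac32\le\lambda\le6$, $\kappa,\kappa'\ge1$, $|\kappa'-\kappa|\le5$ and $\Delta>0$. Suppose that $\mathbf v$ has Euclidean norm $\|\mathbf v\|\le\Theta^\kappa$ and involves only channels with $A_l+\frac12\le\kappa'-\Delta$. Then*

$$\tau(1+\tau)\mathbf f'=(\mathbb A^2-\tfrac14)I^1\mathbf f+I^{\lambda-1}\mathbf v,\qquad\mathbf f(0)=0,$$

*has a solution in the same channels with $\|\mathbf f\|\le K\Theta^{\kappa'}$, where*

- *(i) $K=C\kappa^{-\lambda}$ if $\kappa'-\kappa\ge\lambda-\frac53$;*
- *(ii) $K=C\kappa^{1-\lambda}/\Delta$ if $\kappa'-\kappa\ge\lambda-2$.*

*Proof.* Divide by $\tau(1+\tau)$, integrate along rays, and iterate the resulting Volterra equation. In the channels involved, $|A_l^2-\frac14|\le(\kappa'-\Delta)^2$. By Eq. (S3), the iteration is dominated by $K\Theta^{\kappa'}$, and hence converges, provided that

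$$K\kappa'h\varrho\Big[1-\frac{(1-\Delta/\kappa')^2}{h\varrho^2}\Big]\ge(\kappa\varrho)^{1-\lambda}\Theta^{\kappa-\kappa'} .$$

Since $h\varrho^2=(1+h^{-1/6})^2$, the bracket is at least $\Delta/\kappa'$. It is also at least $(1+h^{1/6})^{-1}\ge c(1+s)^{-1/3}$.

Moreover, $h^{-1}\varrho^{-\lambda}\le C(1+s)^{\lambda-2}$. This follows from $\varrho\ge h^{-2/3}$ for $s\le1$, and from $\varrho\ge h^{-1/2}$ for $s\ge1$. The two lower bounds on the bracket now give (ii) and (i), respectively. ∎

The same comparison bounds the solution of Eq. (S2) with $\mathbb U_\lambda=0$ by $\Theta^{\kappa_0}$, where $\kappa_0=A_l+1$.

#### The sum over all steps

Split the interaction into four "letters": the parts of $\mathbb D$ that raise, keep and lower $l$, and the isotropic term. Iterating Eq. (S2) gives $\mathbf f=\sum_w\mathbf f_w$, a sum over words $w$ in these letters. Each $\mathbf f_w$ lies in a single channel. A cutoff simply deletes the words that pass above $L$, so all bounds below are uniform in $L$.

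We apply the Lemma to each letter, with the following increments $\beta=\kappa'-\kappa$.

| | raise or keep | lower | isotropic |
|---|---|---|---|
| inner $(\lambda,\beta)$ | $(\frac32,1)$ | $(\frac32,-\frac12)$ | $(3,2)$ |
| outer $(\lambda,\beta)$ | $(3,2)$ | $(3,2)$ | $(6,5)$ |

For a word of $p$ letters, put $N=\kappa_0+p$, $\Lambda=\sum\lambda$ and $B=\sum\beta$. Let $\kappa_i$ be the exponent after $i$ letters.

The gap $\Delta=\kappa_i-A-\frac12$, with $A$ taken in the current channel, starts at $\frac12$ and never decreases. Case (i) applies to every letter except the inner lowering one. That letter increases the gap by $\frac12$. At its $d'$-th occurrence, case (ii) therefore gives $K\le C\kappa^{-\lambda}N/d'$. If it occurs $d$ times, the extra factors $N/d'$ multiply to $N^d/d!\le e^N$.

Next, $\kappa_i\ge(\kappa_0+i)/4$. For the outer family this is immediate. For the inner family, positivity of $A$ allows at most $(\kappa_0+i)/2$ lowerings among the first $i$ letters, which gives the claim. Since $\prod_{i<p}N/(\kappa_0+i)\le N^p/p!\le e^N$, we obtain

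$$\|\mathbf f_w\|\le C^NN^{-\Lambda}\,\Theta^{\kappa_0+B}.\tag{S4}$$

There are $4^p$ words of length $p$. Each ends in a channel $l'\le l+2p$ and has $B\le\frac56\Lambda$ and $\Lambda\le6N$. Thus the sum over words converges locally uniformly and solves Eq. (S2). For fixed $l$ and $M$,

$$\|\mathbf f(\tau)\|_M\le C(1+s)^{\kappa_0}\sum_\Lambda\big[C(1+s)^{5/6}/\Lambda\big]^\Lambda\le Ce^{Cs^{5/6}},\tag{S5}$$

where the term $\Lambda=0$ is understood as 1.

Equation (S1) therefore defines a solution of Eq. (4). Its partial waves decay faster than any exponential, so $\Psi$ is a classical solution. Comparing powers in Eq. (S2) gives $\mathbf f=\sum_\alpha\mathbf a_\alpha\tau^\alpha/\Gamma(\alpha+1)$ near $\tau=0$, with the coefficients (5). Watson's lemma then proves the expansions of Sec. 4. They also hold along complex rays with $|\arg x|\le3\pi/4$.

#### The Tricomi series

The map $z=\tau/(1+\tau)$ takes the half-plane onto the unit disc. Substituting $\tau^\alpha=z^\alpha\sum_i(\alpha)_iz^i/i!$ gives $\mathbf f=\sum_\alpha\mathbf b_\alpha z^\alpha/\Gamma(\alpha+1)$, with the coefficients (6). Cauchy's estimate on $|z|=1-\alpha^{-6/11}$ and Eq. (S5) yield

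$$\|\mathbf b_\alpha\|_M/\Gamma(\alpha+1)\le Ce^{C\alpha^{5/11}} .$$

By Ref. [12],

$$x\int_0^\infty e^{-x\tau}z^\alpha\,d\tau=\Gamma(\alpha+1)\,U(\alpha,0,x).$$

On the integration ray, $|z|\le e^{-c/(1+s)}$, so this integral is $O(e^{-c\sqrt\alpha})$. Since $\frac5{11}<\frac12$, termwise integration is justified and the remainder is as stated. This proves Result 1.

#### Bounds uniform in the channel

Let $|\arg x|\le3\pi/4$ and $|x|\ge x_0>0$. Insert Eq. (S4) into Eq. (S1), and use $1+s\le(1+\kappa/|x|)\max(1,|x|s/\kappa)$ with $\kappa=\kappa_0+B$. With Cauchy's estimate for the derivative, we get

$$\|\mathbf y_w\|+\|\partial_x\mathbf y_w\|\le C^NN^{-\Lambda}(1+N/|x|)^{\kappa_0+B}.\tag{S6}$$

The right side is at most $C^NN^{\kappa_0+B-\Lambda}$. We need three consequences, each of which also holds for $\partial_x\mathbf y$.

*(a) Components of the inner family.* A word from $l$ to $l'$ has $d\ge d_0=\frac12(l-l')_+$ lowerings, where $(z)_+=\max(z,0)$. It satisfies $\Lambda-B\ge\frac12p+\frac32d$. Write $p=d_0+n$ and $N_0=\kappa_0+d_0$. Then

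$$N^{\kappa_0+B-\Lambda}\le N^{\kappa_0-2d_0-n/2}\le N_0^{\kappa_0-2d_0}\,e^n\,n^{-n/2}.$$

Summing over words gives

$$|y_{l'}|\le C^{l+1}(l+2)^{\,l/2-(l-l')_+}.\tag{S7}$$

*(b) Norms.* For the outer family, $\Lambda-B=p$. The same computation with $d_0=0$ gives

$$\|\mathbf y\|_M\le C^{l+1}(l+2)^{l/2}\ \ \text{(inner)},\qquad\|\mathbf y\|_M\le C^{l+1}(l+2)^{l}\ \ \text{(outer)}.\tag{S8}$$

*(c) Long words at large $x$.* Let $R\le|x|\le2R$ and $l\le2R$. Then the right side of Eq. (S6) is at most $e^{CR}C^pR^{-\Lambda}$. For $N\le R$ this follows from $(R/N)^N\le e^R$. For $N>R$ it follows from $B\le\Lambda$ and $(N/R)^{\kappa_0}\le e^{CN}$. Hence, for large $R$, the words with at least $n$ letters contribute at most

$$e^{CR}\zeta^n,\qquad\zeta=CR^{-3/2}\ \ \text{(inner)},\qquad\zeta=CR^{-3}\ \ \text{(outer)}.\tag{S9}$$

### B. Completeness and the behavior for $r\to0$

Put $t=\ln r$, $\boldsymbol\phi=r^{-1/2}\mathbf u$ and $\nu_j=l_0+2j+\frac12$. Components of $\boldsymbol\phi$ are labeled by $j$. Equation (3) becomes

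$$\mathcal H\boldsymbol\phi\equiv-\boldsymbol\phi_{tt}+\big[\nu^2+e^{-t}\mathbb D-k^2e^{2t}-e^{-4t}\big]\boldsymbol\phi=0.\tag{S10}$$

We first show that the partial waves of any solution decay superexponentially. Let $M_j(T)=\sup\{|\phi_i(t)|:i\ge j,\ |t|\le T\}$. The Dirichlet Green function of $-\partial_t^2+\nu_i^2$ on $[t-\delta,t+\delta]$ gives

$$M_i(T)\le(2e^{-2i\delta}+Ci^{-2})\,M_{i-1}(T+\delta),$$

where $C$ is uniform for bounded $T+\delta$. Apply this for $j/2<i\le j$ with $\delta=K/j$. The result is $\limsup_jM_j(T)^{1/j}\le(2e^{-K})^{1/2}$ for every $K>0$. Equation (S10) controls the derivatives as well. Thus, for every $\eta>0$,

$$|u_l(r)|+|u_l'(r)|\le C_\eta\,\eta^l\tag{S11}$$

locally uniformly in $r$. In particular, Wronskians converge and can be differentiated term by term.

Fix $r$ and a cutoff $L$. By Eq. (9), the Cauchy data of the $\mathbf G_l^{\sigma,L}$ at $r$ form a basis of the finite-dimensional space of Cauchy data. Expanding the projected data of $\mathbf u$ in this basis gives, for $l'\le L$,

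$$u_{l'}(r)=\sum_{l\le L}\sum_\sigma\frac{i\sigma}2\,W[\mathbf G_l^{-\sigma,L},\mathbf u](r)\ \big(\mathbf G_l^{\sigma,L}(r)\big)_{l'} .\tag{S12}$$

By Eqs. (S7) and (S11), the Wronskian is dominated term by term by

$$C_\eta C^{l+1}\sum_{l''}(l+2)^{l/2-(l-l'')_+}\,\eta^{l''}\le C_\eta'\,(C\eta)^l\,(l+2)^{l/2}.\tag{S13}$$

Here we used $(l+2)^{-1}\le\eta$ for large $l$. For $l\ge l'$, the last factor in Eq. (S12) is at most $C^{l+1}(l+2)^{l'-l/2}$.

The two factors $(l+2)^{\pm l/2}$ cancel, and the remaining series converges when $\eta$ is small. Dominated convergence as $L\to\infty$ proves Eq. (10).

The bound (S7) is uniform for $r\le1$, and the coefficients $g_l^\sigma$ obey Eq. (S13). We may therefore let $r\to0$ term by term, using Eq. (7). This gives Eq. (11) and proves Result 2.

### C. The scattering matrix and the cutoff error

Let $k>0$. At finite $L$, evaluating $W[\bar{\mathbf u},\mathbf u]$ at both ends gives $\sum|q_a^+|^2=\sum|q_a^-|^2$. A solution with $q^-=0$ therefore vanishes. Counting dimensions shows that $\mathbf u_a^L$ and $\mathcal S^L$ exist, and that $\mathcal S^L$ is unitary. Evaluating $W[\mathbf u_a^L,\mathbf u_b^L]$ at both ends shows that it is symmetric.

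Until the last subsection we work at finite $L$, where solutions are entire in $t$. Constants may depend on the fixed label $a$.

#### A complex contour

Continue Eq. (S10) to the contour $t=s+i\vartheta(s)$, where $s$ now denotes ${\rm Re}\,t$. The smooth monotone function $\vartheta$ equals $-\pi/8$ for large negative $s$ and $\pi/8$ for large positive $s$. Its slope is small and fixed. On this contour $|\arg x|\le3\pi/4$ for both families, and each outgoing solution decays at its own end like $e^{-c|x|}$.

For large $R$, call the set $R\le|x|\le2R$ at either end a *window*. Let $\chi_a$ rise smoothly from 0 to 1 across the window at the end of $a$, moving toward that end, with derivatives in $s$ bounded uniformly in $R$. Define

$$\mathbf X_a=\chi_a\,r^{-1/2}\mathbf J_a^-,\qquad\boldsymbol\psi_a=r^{-1/2}\mathbf u_a-\mathbf X_a,\qquad\boldsymbol\xi_a=-\mathcal H\mathbf X_a .$$

Then $\boldsymbol\psi_a$ decays at both ends and $\mathcal H\boldsymbol\psi_a=\boldsymbol\xi_a$. The source $\boldsymbol\xi_a$ is supported in one window.

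Write $\langle\mathbf v,\mathbf v'\rangle=\int\mathbf v^T\mathbf v'\,dt$. An integration by parts and Eq. (9) give, at either end,

$$-2i\,\mathcal S^L_{ba}=-\int(\partial_t\chi_b)\,W[\mathbf J_b^-,\mathbf u_a]\,dt=\langle\boldsymbol\xi_b,\mathbf X_a+\boldsymbol\psi_a\rangle .\tag{S14}$$

#### A weighted estimate

We drop the index $a$ and put

$$\omega=e^s+R^{-1/2},\qquad E_j=\nu_j^2+e^{2s}+e^{-4s},\qquad v_j=\omega^j\psi_j,$$

$$Y_j^2=\int\big(|\partial_sv_j|^2+E_j|v_j|^2\big)\,ds,\qquad\Sigma_j=\|\omega^j\xi_j\|_{L^2}.$$

We claim that, uniformly in $L$, $j$ and large $R$,

$$Y_j\le e^{CR}(C/R^2)^j .\tag{S15}$$

In the outer window $\omega\asymp R$, and in the inner window $\omega\asymp R^{-1/2}$. Equation (S9) thus gives $\Sigma_j\le e^{CR}(C/R^2)^j$ in both cases.

*Coercivity.* Multiply the $j$-th component of $\mathcal H\boldsymbol\psi=\boldsymbol\xi$ by $e^{i\varphi_0}\omega^{2j}\bar\psi_j\,dt$, with $\varphi_0=7\pi/24$. Integrate and take the real part.

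Let $\upsilon=j\,\partial_s\omega/\omega$, so that $0\le\upsilon\le\nu_j/2$. Where $\vartheta$ is constant, the kinetic and centrifugal terms give

$${\rm Re}\,e^{i\varphi_0}\Big[|\partial_sv_j|^2+(\nu_j^2-\upsilon^2)|v_j|^2+2i\upsilon\,{\rm Im}(\bar v_j\partial_sv_j)\Big]\ge c\big(|\partial_sv_j|^2+\nu_j^2|v_j|^2\big).$$

The inequality holds because $\tan^2\varphi_0<3$. It persists along the whole contour when the slope of $\vartheta$ is small enough.

The terms $-k^2e^{2t}$ and $-e^{-4t}$ have arguments $-3\pi/4$ and $-\pi/2$ at their respective ends. After multiplication by $e^{i\varphi_0}$, both have positive real part there. Hence, for some fixed $s_1$,

$$cY_j^2\le\Sigma_jY_j+\int e^{-s}|v_j|\Big(\omega|v_{j-1}|+|v_j|+\frac{|v_{j+1}|}{\omega}\Big)ds+\int_{|s|\le s_1}|v_j|^2\,ds.\tag{S16}$$

*High channels.* The arithmetic-geometric mean inequality gives $e^{-s}\le C(j+1)^{-3/2}E_j$ and $e^{-2s}\le C(j+1)^{-1}E_j$. Also $e^{-s}\omega=1+R^{-1/2}e^{-s}$ and $e^{-s}/\omega\le e^{-2s}$. With $R_j=\min(j+1,R)$, Eq. (S16) implies

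$$Y_j\le C\Big[\frac{Y_{j-1}}{R_j^2}+\frac{Y_j+Y_{j+1}}{j+1}+\Sigma_j\Big].$$

Set $\Omega_j=K^j\prod_{i=1}^jR_i^{-2}$, so that

$$(K/R^2)^j\le\Omega_j\le e^{2R}(K/R^2)^j .$$

Let $Q=\max_jY_j/\Omega_j$, which is finite because $L$ is finite. For large fixed $K$ we have $\Sigma_j/\Omega_j\le e^{CR}$, and

$$\frac{Y_j}{\Omega_j}\le C\Big[\frac1K+\frac{1+K}{j+1}\Big]Q+e^{CR}.$$

Choose $K$, and then $j_*$, so that the coefficient of $Q$ is at most $\frac12$ for $j\ge j_*$.

*Low channels.* On any fixed compact part of the contour, $\boldsymbol\psi=r^{-1/2}\mathbf u_a$ once $R$ is large. Expand $\mathbf u_a$ in the inner family. By unitarity, all coefficients have modulus at most 1. By Eq. (S7), each component with $j\le j_*$ is then bounded on that compact part, uniformly in $L$ and $R$.

Outside a sufficiently large compact set, the three multipliers $e^{-s}\omega$, $e^{-s}$ and $e^{-s}/\omega$ are arbitrarily small compared with $E_j$, uniformly in $R\ge1$. Thus, for any $\delta>0$ and $j<j_*$, Eq. (S16) gives

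$$Y_j\le\delta\,(Y_{j-1}+Y_j+Y_{j+1})+C_\delta(1+\Sigma_j).$$

For these $j$, the numbers $\Omega_j$ and $\Omega_{j\pm1}$ do not depend on $R$ when $R$ is large. A small fixed $\delta$ therefore gives $Y_j/\Omega_j\le Q/2+e^{CR}$ here too.

Combining the two ranges yields $Q\le2e^{CR}$, which proves Eq. (S15). Dividing by $\omega^j$, and using $\omega\ge R^{-1/2}$ for the second bound, we find

$$\|\psi_j\|_{L^2(\text{window})}\le e^{CR}\zeta^j,\qquad\|e^{-s/2}\psi_j\|_{L^2}\le e^{CR}(CR^{-3/2})^j .\tag{S17}$$

Here $\zeta$ is the value in Eq. (S9) for the window considered.

#### Decay of the matrix elements

Fix $a$, let $l_b=l_0+2j_b$ be large, and take $R=l_b$ in Eq. (S14). By Eq. (S9), the $j$-th component of $\boldsymbol\xi_b$ is at most $e^{CR}\zeta^{|j-j_b|}$, with constants independent of $b$. In the same window, the $j$-th component of $\mathbf X_a+\boldsymbol\psi_a$ has norm at most $e^{CR}\zeta^j$. Summing over $j$ gives $e^{CR}\zeta^{j_b}$. Thus, uniformly in $L$,

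$$|\mathcal S^L_{ba}|\le C^{l_b}\,l_b^{-3l_b/4}\ \ (b\text{ inner}),\qquad|\mathcal S^L_{ba}|\le C^{l_b}\,l_b^{-3l_b/2}\ \ (b\text{ outer}).\tag{S18}$$

#### Raising the cutoff

Now fix both $a$ and $b$, write $L=l_0+2n$, and take $R=L$. Let $\delta$ denote the change when $L$ is replaced by $L'=L+2$.

The operator $\mathcal H$ is symmetric under $\langle\cdot,\cdot\rangle$ on decaying functions. Consequently $\langle\boldsymbol\xi_b^L,\boldsymbol\psi_a^L\rangle=\langle\boldsymbol\psi_b^L,\boldsymbol\xi_a^L\rangle$, and

$$\langle\boldsymbol\psi_b^L,\boldsymbol\xi_a^{L'}\rangle-\langle\boldsymbol\xi_b^L,\boldsymbol\psi_a^{L'}\rangle=\mathbb D_{L,L+2}\int e^{-t}\,\psi^L_{b,n}\,\psi^{L'}_{a,n+1}\,dt\equiv\mathcal E .$$

Equation (S14) then gives

$$-2i\,\delta\mathcal S_{ba}=\langle\delta\boldsymbol\xi_b,\mathbf X_a^{L'}+\boldsymbol\psi_a^{L'}\rangle+\langle\boldsymbol\xi_b^L,\delta\mathbf X_a\rangle+\langle\boldsymbol\psi_b^L,\delta\boldsymbol\xi_a\rangle-\mathcal E.\tag{S19}$$

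By Eq. (S17), $|\mathcal E|\le e^{CR}R^{-3n}$.

A word contributing to the $j$-th component of $\delta\boldsymbol\xi$ or $\delta\mathbf X$ must reach channel $n+1$ and then end in channel $j$. It has at least $2n-j-O(1)$ letters, so that component is at most $e^{CR}\zeta^{2n-j}$ in the window. In Eq. (S19) it is paired with a component of norm at most $e^{CR}\zeta^j$. The first three terms are therefore also at most $e^{CR}R^{-3n}$.

We conclude that $|\mathcal S^{L+2}_{ba}-\mathcal S^L_{ba}|\le C^LL^{-3L/2}$. Summing over cutoffs proves that the limit exists and obeys Eq. (12).

#### The unprojected problem

By Eq. (S18), each column of $\mathcal S^L$ converges in $\ell^2$, so $\mathcal S$ is an isometry. It is symmetric, so $\mathcal S^\dagger=\bar{\mathcal S}$ is also an isometry. Hence $\mathcal S$ is unitary.

At both ends, the decay (S18) beats the growth (S8). The two expansions (13) and their derivatives therefore converge in every norm $\|\cdot\|_M$. After removal of the prefactors in Sec. 3.1, the convergence is uniform in $L$ and uniform up to the respective end. By dominated convergence, both expansions equal $\lim_L\mathbf u_a^L$. This defines the solution $\mathbf u_a$ and gives its asymptotics.

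Finally, let $\mathbf u$ be any solution. Evaluate $W[\mathbf u_a,\mathbf u]$ with each of the two expansions (13), which is allowed term by term. Equating the results gives $q_a^+=\sum_b\mathcal S_{ba}q_b^-$, that is, $q^+=\mathcal Sq^-$. If $q^-=0$, then $q^+=0$, and Result 2 gives $\mathbf u=0$. This proves uniqueness and completes the proof of Result 3.

### D. Application to general multipole potentials

For the potentials of Sec. 7, take all channels $(l,m)$ and use the outer substitution. Equation (4) holds with $\mathbb U_\lambda=(2\gamma k)^{\lambda-2}(2\mu/\hbar^2)V_\lambda$, acting by multiplication on $L^2(S^2)$.

Use one letter for each $\lambda$, with $\beta=\lambda-1$. Such a letter raises $l$ by at most $\beta$, so the gap $\Delta$ never decreases. The proof of case (i) of the Lemma is unchanged, with constants now depending on $\lambda_{\max}$. Since $\kappa_i\ge\kappa_0+i$, Eq. (S4) follows.

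Now $B\le\rho\Lambda$ with $\rho=1-1/\lambda_{\max}<1$. Equation (S5) therefore holds with $\rho$ in place of $\frac56$. The coefficients of the expansion in $z$ are bounded by $C\exp[C\alpha^{\rho/(1+\rho)}]$, and $\rho/(1+\rho)<\frac12$. The series (6) thus converges for all $r>0$ to a solution with the behavior (8).
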